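# The Birman–Hilden kernel of a hyperkähler cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman's hyperkähler Birman–Hilden theorem asserts that a diffeomorphism of an Enriques manifold is smoothly isotopic to the identity whenever one of its lifts to the hyperkähler cover is. We show that this is false for every known Enriques manifold, and we study the group of counterexamples. For Enriques surfaces this group is not finitely generated. In all higher dimensions it is polycyclic, and it is infinite whenever the cover has degree at least three.

## 1. Introduction

Let $X$ be a compact irreducible hyperkähler manifold of real dimension $4n$, and let $D\ne1$ be a finite group acting freely and holomorphically on $X$. The quotient $Y=X/D$ is an *Enriques manifold*. The group $D$ is cyclic and acts faithfully on $H^{2,0}(X)$. Its order $d$, the *index* of $Y$, divides $n+1$ [OS]. For $n=1$, $Y$ is an Enriques surface.

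Write $\operatorname{Mod}=\pi_0\operatorname{Diff}^+$. Let $\operatorname{SMod}(X)\subset\operatorname{Mod}(X)$ be the image of the normalizer of $D$ in $\operatorname{Diff}^+(X)$. Lifting diffeomorphisms gives an exact sequence
$$1\to K(Y)\to \operatorname{Mod}(Y)\to \operatorname{SMod}(X)/D\to 1 .$$
The *Birman–Hilden kernel* $K(Y)$ consists of the classes having a lift that is smoothly isotopic to the identity. The cover has the *Birman–Hilden property* exactly when $K(Y)=1$. Let $K^h(Y)\subset K(Y)$ be the subgroup of classes that are homotopic to the identity on $Y$.

### Previous results

Birman–Hilden and Maclachlan–Harvey proved the corresponding property for finite group actions on surfaces of genus at least two; see [MW]. Lucas [Lu] showed that it fails for many actions in every dimension $\ge3$. His criterion requires a fixed set of codimension two, so it does not apply to free actions.

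For hyperkähler covers, the main theorem of Raman [Ra, Theorem A] asserts that $K(Y)=1$ for all $Y$. This statement is used or quoted in [Bi], [Lu] and [Ch]. Cha [Ch] constructs homologically trivial homeomorphisms of the Enriques surface that are not homotopic to the identity, and leaves their smoothability open.

### New results

We disprove the assertion $K(Y)=1$ and replace it by the theorem below. Call an Enriques manifold of index two *natural* if $X$ is a Hilbert scheme $S^{[n]}$ of a K3 surface $S$, or a generalized Kummer variety $\operatorname{Kum}_n(S)$ of an abelian surface $S$, and the deck involution is induced by an involution of $S$.

**Theorem.** *Let $Y$ be an Enriques manifold of real dimension $4n$ and index $d$.*

**(a)** *If $n=1$, both $K(Y)$ and $K^h(Y)$ surject onto $\bigoplus_{\mathbb N}\mathbb Z/2$.*

**(b)** *If $n\geq2$, then $K(Y)$ is polycyclic.*

**(c)** *If $d\ge3$, then $K(Y)$ surjects onto $\mathbb Z^{\lfloor (d-1)/2\rfloor}$.*

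**(d)** *Let $d=2$ and $n\ge3$. If $n\equiv3\pmod 4$, or if $Y$ is natural, then $K^h(Y)$ contains a class that is not even pseudo-isotopic to the identity.*

Up to deformation, all known Enriques manifolds of index two are natural [FRTV, §1.1]. Since $K(Y)$ depends only on the diffeomorphism type, we obtain:

**Corollary.** *No known Enriques manifold has the Birman–Hilden property. For an arbitrary Enriques manifold, $K(Y)$ is finitely generated if and only if $n\ge2$.*

The step of [Ra] that fails is the injectivity of the lifting map between Teichmüller spaces; see Proposition 2.4. Since $K^h(Y)$ acts trivially on cohomology, part (a) also contradicts the conjecture in [Ra, §9] that the smooth Torelli group of an Enriques surface is trivial.

We do not compute $K(Y)$ exactly. We also leave open whether $K(Y)\neq1$ for a hypothetical new Enriques manifold with $d=2$, $n\equiv1\pmod4$ and $n\ge5$.

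### Sources of the methods

Part (a) uses the real Seiberg–Witten equations of Tian–Wang [TW] and Nakamura [Na], counted in one-parameter families as in Ruberman [Ru]. The idea of testing family invariants on the root hyperplanes of a K3 period space comes from Smirnov [Sm] and Baraglia [Ba].

Part (b) assembles standard finiteness theorems. Part (c) applies the $\rho$-invariant method of Petrie and Wall [Pe, Wa] to mapping tori. Part (d) is inspired by Kreck's exotic $\mathbb{RP}^4\#K3$ and Stolz's detection of it by an eta invariant [Kr, St].

### Conventions

Distinct deck transformations act differently on cohomology. So a diffeomorphism $f$ representing an element of $K(Y)$ has a unique lift $\tilde f$ isotopic to the identity. This lift commutes with $D$, because $\tilde fg\tilde f^{-1}$ is a deck transformation homotopic to $g$. The assignment $f\mapsto\tilde f$ is multiplicative and takes isotopies to equivariant isotopies.

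We write $T_f$ for the mapping torus of $f$, and $I=[0,1]$. When $d=2$, the deck involution is $\iota$.

## 2. Enriques surfaces

Let $n=1$ and $\Lambda=H^2(X;\mathbb Z)$. The eigenlattices of $\iota^*$ are
$$\Lambda_+\cong U(2)\oplus E_8(-2),\qquad \Lambda_-\cong U\oplus U(2)\oplus E_8(-2),$$
of signatures $(1,9)$ and $(2,10)$ [BHPV, Ch. VIII]. A *root* is a class of square $-2$. The lattice $\Lambda_+$ has no roots. The lattice $\Lambda_-$ has infinitely many: add any isotropic vector of $U(2)$ to a root of $U$. Let $R$ contain one root from each pair $\pm\delta$ in $\Lambda_-$.

We construct homomorphisms $\Phi_\delta:K(Y)\to\mathbb Z/2$ for $\delta\in R$, and then elements dual to them.

### 2.1. Real spin$^c$ structures

Fix $\delta\in R$ and an $\iota$-invariant metric. Let $\mathfrak s$ be the spin$^c$ structure with $c_1(\mathfrak s)=2\delta$. Its Dirac operator has complex index
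$$\frac{c_1(\mathfrak s)^2-\operatorname{sign}X}{8}=\frac{-8+16}{8}=1 .$$

**Lemma 2.1.** *There is an antilinear isometry $\tau$ of the spinor bundle that covers $\iota$, respects Clifford multiplication, and satisfies $\tau^2=1$. It is unique up to conjugation by a gauge transformation. The gauge transformations commuting with $\tau$ are the maps $\pm e^{i\theta}$ with $\iota^*\theta=-\theta$.*

*Proof.* Since $\Lambda$ is torsion-free and $\iota^*\delta=-\delta$, we have $\iota^*\mathfrak s\cong\bar{\mathfrak s}$. This gives a map $\tau$ with all the properties except possibly $\tau^2=1$.

As $X$ is simply connected, every gauge transformation is $e^{i\theta}$ for a real function $\theta$. We have $\tau e^{i\theta}=e^{-i\iota^*\theta}\tau$. So $e^{i\theta}$ commutes with $\tau$ exactly when $\theta+\iota^*\theta$ is a constant in $2\pi\mathbb Z$. This proves the last assertion.

In particular $\tau^2=\pm e^{i\theta}$ with $\theta$ anti-invariant. Replacing $\tau$ by $e^{-i\theta/2}\tau$ gives $\tau^2=\pm1$. By averaging, there is a $\tau$-invariant spin$^c$ connection. If $\tau^2=-1$, the kernel and cokernel of its Dirac operator are quaternionic, so the index is even. Hence $\tau^2=1$.

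Any other choice is $e^{i\theta}\tau$ with $\theta-\iota^*\theta$ constant. This constant is anti-invariant, hence zero. Thus $e^{i\theta}\tau=e^{i\theta/2}\tau e^{-i\theta/2}$. ∎

### 2.2. The homomorphism $\Phi_\delta$

Let $\Pi$ be the space of pairs $(g,\mu)$, where $g$ is an invariant metric and $\mu$ is an anti-invariant $g$-self-dual real 2-form. Consider the Seiberg–Witten equations
$$\mathcal D_A\phi=0,\qquad F_A^++i\mu=q(\phi) \tag{1}$$
for $\tau$-invariant pairs $(A,\phi)$, modulo the gauge transformations commuting with $\tau$. Here $A$ is a connection on the determinant line and $q$ is the usual quadratic map [Mo].

Fix an invariant connection $A_0$. The invariant connections are $A_0+ia$ with $\iota^*a=-a$. We impose $d^*a=0$. By Lemma 2.1 the remaining gauge group is $\{\pm1\}$, acting on $\phi$.

Let $H_g$ be the plane of anti-invariant self-dual harmonic forms. Since $b_1(X)=0$, the operator $d^+$ maps the coclosed anti-invariant 1-forms isomorphically onto the complement of $H_g$ in the anti-invariant self-dual forms. The Dirac operator on invariant spinors has real index $1$. Thus (1) has index $1-2=-1$.

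Fix a positive plane $H_0\subset\Lambda_-\otimes\mathbb R$. The orthogonal projection $\operatorname{pr}$ onto $H_0$ is an isomorphism on every $H_g$. Define
$$w:\Pi\to H_0,\qquad w(g,\mu)=\operatorname{pr}(\mu_g-4\pi\delta_g),$$
where $\mu_g$ and $\delta_g$ are the components in $H_g$. A reducible solution, meaning one with $\phi=0$, exists exactly when $w=0$, and it is then unique.

Put $\Pi^*=\{w\ne0\}$. The map $(g,\mu)\mapsto(g,w)$ is an affine bundle, and the space of invariant metrics is contractible. Hence $w:\Pi^*\to H_0\setminus0$ is a weak homotopy equivalence.

The usual compactness and transversality theorems [Mo] apply to (1). Its solution spaces are closed subsets of the ordinary ones in Coulomb gauge. At an irreducible solution, the ordinary linearization with $\mu$ as a variable is surjective and equivariant, so it is surjective on invariant parts.

Call a parameter *regular* if (1) has no solution. Regular parameters are open and dense. For a path $\gamma$ in $\Pi^*$ with regular endpoints, let $N(\gamma)\in\mathbb Z/2$ count the solutions along a generic small perturbation of $\gamma$ rel endpoints. This count is additive under concatenation. By the usual cobordism argument it is invariant under homotopies in $\Pi^*$ rel endpoints.

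**Lemma 2.2 (wall crossing).** *For a loop $\gamma$ in $\Pi^*$, we have $N(\gamma)=\deg(w\circ\gamma)\bmod2$.*

*Proof.* Since $w$ is a weak equivalence, it suffices to find one loop of degree $\pm1$ with $N=1$.

Fix $g$. Choose an invariant $A_0$ minimizing the dimension of the kernel of $\mathcal D_{A_0}$ on invariant spinors. We claim that this operator is surjective. If not, there are nonzero invariant spinors $\phi$ in its kernel and $\psi$ in its cokernel. By unique continuation both are nonzero at some point, so some real 1-form $a$ satisfies
$$\operatorname{Re}\int\langle ia\cdot\phi,\psi\rangle\ne0 .$$
Applying $\tau$ shows that this pairing is unchanged by $a\mapsto-\iota^*a$. So we may take $a$ anti-invariant. Then $A_0+i\epsilon a$ has a smaller kernel for small $\epsilon\ne0$, a contradiction. Thus $\mathcal D_{A_0}$ is surjective, with kernel a real line $\mathbb R\phi_0$.

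Define $\mu_0$ by $F_{A_0}^++i\mu_0=0$. Consider the disc of parameters $(g,\mu_0+h)$ with $h\in H_g$ and $|h|\le1$. On it $w=\operatorname{pr}(h)$, so its boundary has degree $\pm1$. The only reducible solution over the disc is $(a,\phi,h)=0$. The linearization there is
$$(a,\phi,h)\mapsto(\mathcal D_{A_0}\phi,\ d^+a+h),$$
which is surjective with kernel $\mathbb R\phi_0$. Near this point the solution space is therefore an arc, on which $-1$ acts by reflection.

These properties persist under a small perturbation of the disc that makes all irreducible solutions transverse. The quotient by $\pm1$ is then a compact 1-manifold. Its boundary consists of the one reducible solution and the solutions over the boundary circle. Hence $N=1$ on that circle. ∎

Now let $[f]\in K(Y)$. The lift $\tilde f$ commutes with $\iota$ and acts trivially on $\Lambda$, so it acts on $\Pi$ preserving $w$. It also preserves regularity and $N$, by the uniqueness in Lemma 2.1. Choose a regular $z$ and a path $\gamma$ in $\Pi^*$ from $z$ to $\tilde f^*z$. Then $w\circ\gamma$ is a loop, and we set
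$$\Phi_\delta(f)=N(\gamma)+\deg(w\circ\gamma)\in\mathbb Z/2 .$$

By Lemma 2.2 this is independent of $\gamma$. It is independent of $z$, because the contributions of a connecting path and of its $\tilde f$-translate cancel. Concatenating paths shows that it is additive in $f$. If $f_s$ is an isotopy from the identity to $f$, then along $\tilde f_s^*z$ there are no solutions and $w$ is constant, so $\Phi_\delta(f)=0$. We have defined a homomorphism
$$\Phi_\delta:K(Y)\to\mathbb Z/2 .$$

### 2.3. Elements of the kernel

Let $\widehat{\mathcal B}$ be the space of pairs $([\Omega],\kappa)\in\mathbb P(\Lambda\otimes\mathbb C)\times(\Lambda\otimes\mathbb R)$ satisfying
$$\Omega^2=0,\qquad \Omega\cdot\bar\Omega>0,\qquad \kappa\cdot\Omega=0,\qquad\kappa^2>0 .$$
Let $\mathcal B\subset\widehat{\mathcal B}$ be the set where no root is orthogonal to both $\Omega$ and $\kappa$.

We use the Torelli and surjectivity theorems for K3 surfaces in the following form [BHPV, VIII.11–14]. The space $\mathcal B$ is a fine moduli space of marked K3 surfaces with a Kähler class. It carries a smooth universal family $\mathcal X\to\mathcal B$, and the action of $O(\Lambda)$ by change of marking lifts to $\mathcal X$. An automorphism of a K3 surface is determined by its action on $H^2$. By Yau's theorem and the implicit function theorem, the fibres carry smoothly varying Ricci-flat metrics in the given Kähler classes.

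The space $\widehat{\mathcal B}$ fibres over the contractible Grassmannian of positive 3-planes, with fibre two copies of $\mathbb R^3\setminus0$. The complement of $\mathcal B$ is a locally finite union of submanifolds of codimension three. Hence **the components of $\mathcal B$ are simply connected**.

**Proposition 2.3.** *For each $\delta\in R$ there is $t_\delta\in K(Y)$ with $\Phi_\delta(t_\delta)=1$ and $\Phi_{\delta'}(t_\delta)=0$ for all $\delta'\in R\setminus\{\delta\}$.*

*Proof.* The surface $X$ with an invariant Kähler class defines a point $b_0=([\Omega_0],\kappa_0)\in\mathcal B$. Let $\mathbb D$ be the component containing $[\Omega_0]$ of
$$\{[\Omega]\in\mathbb P(\Lambda_-\otimes\mathbb C):\Omega^2=0,\ \Omega\cdot\bar\Omega>0\}.$$
It is contractible, so we may choose the representative $\Omega$ continuously on $\mathbb D$. Let $\mathcal C$ be the component of the positive cone of $\Lambda_+\otimes\mathbb R$ containing $\kappa_0$. Put
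$$\mathcal B_Y=\mathcal B\cap(\mathbb D\times\mathcal C).$$

Since $\Lambda_+$ has no roots, every root $r\in\Lambda$ imposes a nontrivial complex condition $\Omega\cdot r=0$ on $\mathbb D$. Thus $\mathcal B_Y$ is the complement in $\mathbb D\times\mathcal C$ of a locally finite union of submanifolds of codimension at least two. In particular it is connected.

For $\delta\in R$, the equation $\Omega\cdot\delta=0$ cuts out a nonempty hypersurface of $\mathbb D$ transversely, because $\delta^\perp\subset\Lambda_-$ has signature $(2,9)$. Different elements of $R$ give different hypersurfaces. A meridian at a general point of this hypersurface therefore gives a loop $\ell$ in $\mathcal B_Y$, based at $b_0$, such that
$$\Omega\cdot\delta\ \text{ has winding number }\pm1,\qquad \Omega\cdot\delta'\ \text{ has winding number }0\quad(\delta'\in R\setminus\{\delta\}). \tag{2}$$

The isometry $\iota^*$ fixes $\mathcal B_Y$ pointwise. It thus induces a fibrewise involution of $\mathcal X|_{\mathcal B_Y}$, which preserves the Ricci-flat metrics and equals $\iota$ over $b_0$. Parallel transport along $\ell$, for a connection invariant under this involution, gives a diffeomorphism $\tilde t$ of $X$ commuting with $\iota$. Since $\ell$ is null-homotopic in $\mathcal B$, the map $\tilde t$ is isotopic to the identity. So it descends to a class $t_\delta\in K(Y)$.

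Pulling back the fibre metrics gives a path $g_s$ of invariant Ricci-flat metrics with $g_1=\tilde t^*g_0$. The plane $H_{g_s}$ is spanned by $\operatorname{Re}\Omega_s$ and $\operatorname{Im}\Omega_s$.

For any $\delta'\in R$, compute $\Phi_{\delta'}(t_\delta)$ on the path $\gamma(s)=(g_s,0)$. There are no reducible solutions, since $\Omega_s\cdot\delta'\neq0$. There are no irreducible solutions, by the Weitzenböck formula and the vanishing of the scalar curvature. Thus $N(\gamma)=0$.

In the frame $(\operatorname{Re}\Omega_s,\operatorname{Im}\Omega_s)$, the vector $\delta'_{g_s}$ is a positive multiple of $\Omega_s\cdot\delta'\in\mathbb C$. This frame and the projection $\operatorname{pr}$ both trivialize the tautological plane bundle over the contractible space $\mathbb D$. So $\deg(w\circ\gamma)$ is, up to sign, the winding number of $\Omega\cdot\delta'$. Now apply (2). ∎

It follows that the image of
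$$\Phi=(\Phi_\delta)_{\delta\in R}:K(Y)\to\prod_R\mathbb Z/2$$
is an infinite-dimensional vector space. Such a space surjects onto $\bigoplus_{\mathbb N}\mathbb Z/2$. By Lemma 3.1 below, $\Phi(K^h(Y))$ has finite codimension in $\Phi(K(Y))$, so the same holds for $K^h(Y)$. **This proves (a).**

Write $\operatorname{Teich}$ for the space of complex structures modulo isotopy.

**Proposition 2.4.** *For an Enriques surface, the lifting map $\operatorname{Teich}(Y)\to\operatorname{Teich}(X)$ has an infinite fibre even when restricted to a single path component.*

*Proof.* Let $J$ be the complex structure of $Y$, and let $t$ lie in the infinite group generated by the $t_\delta$. By construction $t^*J$ is joined to $J$ by a path of complex structures, and their lifts to $X$ are isotopic.

If $t^*J$ and $t'^*J$ are isotopic, then $t't^{-1}$ is represented by an automorphism of $(Y,J)$. One lift of this automorphism acts trivially on $\Lambda$, so it is the identity. Hence $t=t'$. ∎

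## 3. Finiteness in higher dimensions

Put $m=4n$.

**Lemma 3.1.** *For every $n\ge1$, the group $K(Y)/K^h(Y)$ is polycyclic.*

*Proof.* Each class of $K(Y)$ has a representative $f$ for which $\tilde f$ fixes a base point. Then $f$ acts trivially on all homotopy groups. So it suffices to show that the group of based homotopy classes of self-equivalences of $Y$ acting trivially on $\pi_i$ for $i\le m$ is polycyclic.

Since $\dim Y=m$, this group equals the corresponding group for the Postnikov stage $Y_m$. The group for $Y_1$ is trivial. The kernel of the passage from $Y_i$ to $Y_{i-1}$ is a quotient of $H^i(Y_{i-1};\pi_iY)$, with local coefficients. This embeds in $H^i(Y;\pi_iY)$, which is finitely generated by Serre's finiteness theorem for $\pi_iX$. ∎

From now on $n\geq2$. Let $\mathcal S(Y)$ be the smooth simple structure group of $Y\times I$ relative to the boundary. Surgery theory [Wa, §10] gives an exact sequence of groups
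$$L^s_{m+2}(\mathbb ZD)\to\mathcal S(Y)\to[Y,\Omega(G/O)]\to L^s_{m+1}(\mathbb ZD). \tag{3}$$

By the s-cobordism theorem, a structure $M'\to Y\times I$ determines a diffeomorphism $f$ of $Y$ homotopic to the identity, unique up to pseudo-isotopy. Gluing the two ends of $M'$ gives $T_f$. This construction maps $\mathcal S(Y)$ homomorphically onto the group of pseudo-isotopy classes of diffeomorphisms homotopic to the identity.

On the simply connected manifold $X$, pseudo-isotopy implies isotopy [Ce]. Therefore:

> $(\ast)$ If the lifted structure on $X\times I$ is trivial, then $[f]\in K^h(Y)$.

**Proof of (b).** Let $K^p\subset K^h(Y)$ consist of the classes pseudo-isotopic to the identity. Since $D$ is finite, the first and third terms of (3) are finitely generated abelian groups. Hence $\mathcal S(Y)$ is polycyclic, and so is its subquotient $K^h(Y)/K^p$.

The group $K^p$ is a quotient of $\pi_0\mathcal P(Y)$, where $\mathcal P(Y)$ is the group of pseudo-isotopies. By Hatcher–Wagoner and Igusa [HW, Ig] there is an exact sequence
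$$\operatorname{Wh}_1^+(D;\mathbb Z/2\oplus\pi_2Y)\to\pi_0\mathcal P(Y)\to\operatorname{Wh}_2(D).$$
The left term is a quotient of the finitely generated abelian group $(\mathbb Z/2\oplus\pi_2Y)[D]$. The right term is a quotient of $K_2(\mathbb ZD)$, which is finitely generated [Ku]. So $K^p$ is polycyclic. Together with Lemma 3.1, this proves (b). ∎

## 4. Index at least three

Here $n\ge2$, since $d$ divides $n+1$.

Let $M$ be a closed oriented $(m+1)$-manifold with a free orientation-preserving $D$-action. Some multiple $rM$ bounds a free $D$-manifold $W$. The Atiyah–Singer invariant
$$\rho(M)(g)=\tfrac1r\operatorname{Sign}(g,W),\qquad g\in D\setminus\{1\},$$
is independent of the choices [AS, §7]. For $[f]\in K(Y)$, put $\rho(f)=\rho(T_{\tilde f})$.

This defines a homomorphism $\rho:K(Y)\to\mathbb C^{d-1}$. To see this, take the $X$-bundle over a pair of pants with monodromies $\tilde f$ and $\tilde f'$. It is a free $D$-bordism from $T_{\tilde f}\sqcup T_{\tilde f'}$ to $T_{\tilde f\tilde f'}$. Ignoring the action, the bundle is trivial, so all of its homology comes from the boundary. Its intersection form, and hence its $D$-signature, vanishes.

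Since $m+2\equiv2\pmod4$, the multisignature maps $L^s_{m+2}(\mathbb ZD)$ onto a finite-index subgroup of the purely imaginary virtual characters of $D$ [Wa, §13A]. These characters form a lattice of rank $\lfloor(d-1)/2\rfloor$. They vanish at $1$, so they are determined by their values on $D\setminus\{1\}$.

Let $\theta\in L^s_{m+2}(\mathbb ZD)$. By Wall realization, $2\theta$ is the surgery obstruction of a normal bordism from the identity of $Y\times I$ to a structure $M'$. The lifted bordism has obstruction twice the transfer of $\theta$. This is zero, because $L_{m+2}(\mathbb Z)=\mathbb Z/2$. By $(\ast)$, the resulting diffeomorphism $f$ lies in $K^h(Y)$.

Glue the two ends throughout the bordism and take the $D$-cover. This gives a free $D$-bordism from $X\times S^1$ to $T_{\tilde f}$. Its $D$-signature is the multisignature of $2\theta$, since the target $X\times S^1\times I$ has zero intersection form. As $\rho(X\times S^1)=\rho(\mathrm{id})=0$, the invariant $\rho(f)$ is, up to sign, the multisignature of $2\theta$.

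So the image of $\rho$ has rank at least $\lfloor(d-1)/2\rfloor$. It is torsion-free, and finitely generated by (b), hence free abelian. **This proves (c).** ∎

## 5. Index two

Now $d=2$ and $n\geq3$ is odd, so $m\equiv4\pmod8$. Let $\lambda$ be the real line bundle of the cover, and $x=w_1(\lambda)$. The involution negates the holomorphic symplectic form and its $n$-th power. Hence the canonical bundle of $Y$ is $\lambda\otimes\mathbb C$, and
$$w_2(Y)=x^2,\qquad \hat A(Y)=\tfrac12\chi(\mathcal O_X)=\tfrac{n+1}2 .$$

### 5.1. An eta invariant

A *twisted spin structure* on an oriented manifold $M$ with a real line bundle $\lambda$ is a spin structure on $TM\oplus2\lambda$. It induces a spin$^c$ structure with flat determinant line $\lambda\otimes\mathbb C$.

Let $M$ be closed of dimension $m+1$, with such a structure and a real vector bundle $F$. Put
$$\xi(M,F)=\tfrac12(\eta+\dim\ker)\in\mathbb R/\mathbb Z,$$
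computed for the Dirac operator twisted by $F\otimes\mathbb C$, using an orthogonal connection on $F$. The form $\hat A\cdot\operatorname{ch}(F\otimes\mathbb C)$ has components only in degrees divisible by four, whereas $m+2\equiv2\pmod4$. By the Atiyah–Patodi–Singer theorem [APS], $\xi$ is therefore independent of the metric and connection, and is a bordism invariant.

For a closed $m$-manifold $M_0$, write $\operatorname{ind}(M_0,F)=\int_{M_0}\hat A\operatorname{ch}(F\otimes\mathbb C)$. Consider a product structure on $S^1\times M_0$ whose spinor line on $S^1$ has holonomy $e^{2\pi i t}$, with $0\le t<1$. Separation of variables gives
$$\xi(S^1\times M_0,F)=\pm(\tfrac12-t)\operatorname{ind}(M_0,F).$$
The square of this holonomy is the holonomy of $\lambda$ around $S^1$.

Twisted spin structures form a torsor over $H^1(\,\cdot\,;\mathbb Z/2)$, so in the following two cases they are all products. In both, $F$ is pulled back from $M_0$.

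- **(E1)** If $\lambda$ is pulled back from $M_0$ and $\operatorname{ind}(M_0,F)$ is even, then $\xi=0$. Here $t\in\{0,\frac12\}$.
- **(E2)** If $\lambda$ is the pullback of the Möbius bundle on $S^1$ and $\operatorname{ind}(M_0,F)\equiv2\pmod4$, then $\xi=\frac12$. Here $t\in\{\frac14,\frac34\}$.

### 5.2. A surgery construction

We need the following classical facts. Let $k\ge8$ be divisible by four.

1. There is a closed simply connected almost parallelizable manifold $P^k$ for which $\hat A(P)$ is odd if $k\equiv0\pmod 8$, and twice an odd number if $k\equiv4\pmod8$ [MK, Le].
2. The image of $\pi_k(G/O)$ in $\pi_k(G/\mathrm{Top})=\mathbb Z$ has index $|bP_k|$, which is even [Le, KS].
3. The Whitehead group of $\mathbb Z/2$ vanishes. In the oriented case $L_1(\mathbb Z[\mathbb Z/2])=0$, and $L_2(\mathbb Z)\to L_2(\mathbb Z[\mathbb Z/2])$ is an isomorphism [Wa, Theorem 13A.1].

The composite of the last map with the transfer is multiplication by two on $\mathbb Z/2$. So the transfer $L_2(\mathbb Z[\mathbb Z/2])\to L_2(\mathbb Z)$ is zero.

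**Proposition 5.1.** *Let $Z=S^1\times\Sigma\subset Y$ be a normally framed submanifold whose circle factor generates $\pi_1Y$. Suppose that its preimage in $X$ is framed null-cobordant. Assume one of the following.*

**(A)** *$\Sigma$ is a point and $n\equiv3\pmod4$.*

**(B)** *$\Sigma=S^2\times S^2$, and some $c\in H^2(Y;\mathbb Z)$ satisfies $c^2[\Sigma]=2$.*

*Then $K^h(Y)$ contains a class that is not pseudo-isotopic to the identity.*

*Proof.* Put $k=m-\dim\Sigma$. Let $u:Y\to S^{k-1}$ be the Pontryagin–Thom map of $Z$. By hypothesis its pullback to $X$ has a null-homotopy $H$, which we fix.

*Step 1: a structure with trivial lift.* Work in either the smooth or the topological category, and let $\beta:S^{k-1}\to\Omega(G/\mathrm{CAT})$ be a based map. The composite $\beta u$ defines a normal map $M_\beta\to Y\times I$ relative to the boundary. By fact 3 there is a normal bordism $W$ from $M_\beta$ to a structure $M'$.

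The null-homotopy $\beta H$ gives a normal bordism $W_0$ from the identity of $X\times I$ to the lift $\widetilde M_\beta$. Let
$$o(\beta)\in L_{m+2}(\mathbb Z)=\mathbb Z/2$$
be the surgery obstruction of $W_0\cup\widetilde W$.

Changing $W$ changes $o(\beta)$ by a transfer from $L_{m+2}(\mathbb ZD)$, which is zero. A homotopy of $\beta$ gives a normal bordism over $Y\times I$ whose lift is compatible with the bordisms $W_0$, so it can be absorbed into $W$. Thus $o$ is well defined on $\pi_k(G/\mathrm{CAT})$.

The map $o$ is additive, because the loop sum corresponds to stacking along $I$. It is also compatible with forgetting smooth structures. So on $\pi_k(G/O)$ it factors through a homomorphism $\pi_k(G/\mathrm{Top})\to\mathbb Z/2$, and by fact 2 it vanishes.

Now take $\beta\in\pi_k(G/O)$ to be represented by the manifold $P$ of fact 1. Since $o(\beta)=0$, the lift of $M'$ is the trivial smooth structure. By $(\ast)$ we obtain $[f]\in K^h(Y)$.

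*Step 2: the invariant of $T_f$.* In case (A), let $F$ be the trivial real line bundle. Then $\operatorname{ind}(Y,F)=(n+1)/2$ and $\operatorname{ind}(\Sigma\times P,F)=\hat A(P)$.

In case (B), let $F$ be the oriented plane bundle with Euler class $c$. Then $\operatorname{ind}(Y,F)=2\int_Y\hat Ae^c$, which is twice the index of a spin$^c$ Dirac operator, and $\operatorname{ind}(\Sigma\times P,F)=2\hat A(P)$.

By fact 1, in both cases
$$\operatorname{ind}(Y,F)\equiv0\pmod2,\qquad \operatorname{ind}(\Sigma\times P,F)\equiv2\pmod4. \tag{4}$$

We may take $M_\beta$ to be $Y\times I$ with a tubular neighbourhood $Z\times D^k$ replaced by $Z\times(P\setminus\operatorname{int}D^k)$. Gluing ends turns $M_\beta$ into a closed manifold $\overline M$, and $W$ into a normal bordism $\overline W$ from $\overline M$ to $T_f$ over $Y\times S^1$. Pull back $\lambda$ and $F$ from $Y$.

The stable tangent bundle of $\overline W$ is the sum of pullbacks of $TY$ and of a bundle on $S^k$. So $w_2(\overline W)=x^2$, and we can choose a twisted spin structure on $\overline W$.

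The manifold $\overline M$ is the fibrewise connected sum of $Y\times S^1$ and $Z\times P$ along $Z$. The trace of this sum is a bordism over $Y$ from $(Y\times S^1)\sqcup(Z\times P)$ to $\overline M$. Up to homotopy it is obtained from $\overline M$ by attaching cells of dimension at least $k$, so the twisted spin structure extends over it.

The bundle $F|_Z$ is pulled back from $\Sigma$, because $H^2(Z;\mathbb Z)=H^2(\Sigma;\mathbb Z)$. By (E1), (E2) and (4),
$$\xi(T_f,F)=\xi(S^1\times Y,F)+\xi(S^1\times\Sigma\times P,F)=\tfrac12 .$$

*Step 3: nontriviality.* Suppose $f$ were pseudo-isotopic to the identity. Then there would be a diffeomorphism $T_f\cong S^1\times Y$ restricting to the identity on a fibre. It would identify $F$ with the pullback of $F$ from $Y$, since $H^2(S^1\times Y;\mathbb Z)=H^2(Y;\mathbb Z)$.

It would also identify $\lambda$ with the pullback from $Y$. The only other extension of $\lambda$ to $S^1\times Y$ has double cover $T_\iota$, and $b_2(T_\iota)=b_2(Y)<b_2(X)$. Our double cover, however, is homotopy equivalent to $S^1\times X$.

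Now (E1) gives $\xi(T_f,F)=0$, a contradiction. ∎

### 5.3. Constructing the framed submanifold

Suppose $2\dim Z+2<m$. By general position, a map $Z\to Y$ with a stable isomorphism $TZ\cong TY|_Z$ determines a normally framed submanifold. Likewise, a null-bordism of the lifted data over $X$ gives a framed null-cobordism. We produce such data from the next lemma.

**Lemma 5.2.** *Let $B$ be a manifold with real line bundles $\lambda,\lambda'$, and put $x=w_1(\lambda)$, $y=w_1(\lambda')$. Let $V$ be an orientable virtual bundle on $B$ with $w_2(V)=x^2+y^2$, and let $\widetilde B$ be the double cover defined by $\lambda$.*

*Let $\gamma:S^1\to B$ satisfy $x(\gamma)=1$ and $y(\gamma)=0$. Suppose its connected double cover $\widetilde S^1\to\widetilde B$ extends to a compact connected oriented surface $\Gamma$ with boundary $\widetilde S^1$. Then there is a stable isomorphism $TS^1\cong\gamma^*V$ whose lift extends to a stable isomorphism $T\Gamma\cong V|_\Gamma$.*

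*Proof.* The virtual bundle $V-2\lambda-2\lambda'$ is spin. A spin structure on it gives compatible stable trivializations over $S^1$ and $\Gamma$. It remains to trivialize $TS^1$, $2\lambda$ and $2\lambda'$ over $S^1$, and to add the three obstructions in $\mathbb Z/2$ to extending the lifted trivializations stably over $\Gamma$.

- For the tangent framing of the circle, the obstruction is $\chi(\Gamma)\equiv1$.
- The bundle $\lambda$ is canonically trivial on $\widetilde B$. A nowhere zero section of $2\lambda=\lambda\otimes\mathbb C$ over $S^1$ lifts to an odd map $\widetilde S^1\to\mathbb C\setminus0$. An odd map has odd degree, so the obstruction is $1$.
- For $2\lambda'$, use a trivialization of $\gamma^*\lambda'$. The obstruction is the square of a class in $H^1(\Gamma,\partial\Gamma;\mathbb Z/2)$. It vanishes because $\Gamma$ is orientable.

The sum is zero. ∎

**Proof of (d) for $n\equiv3\pmod4$.** Apply Lemma 5.2 with $B=Y$, $V=TY$, $\lambda'$ trivial, and $\gamma$ an essential loop. The surface $\Gamma$ exists because $X$ is simply connected. Then apply Proposition 5.1(A). ∎

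**Proof of (d) for natural $Y$.** We may assume $n\ge5$. Let $j$ be the involution of $S$. It negates the symplectic form of $S$, because $\iota$ negates that of $X$. We have $X\subset S^{[r]}$, where $r=n$ in the K3 case and $r=n+1$ in the Kummer case.

*A family of copies of $S^2\times S^2$.* Let $B''$ be the space of triples $(p_1,p_2,\zeta)\in S\times S\times S^{[r-4]}$ with pairwise disjoint supports. In the Kummer case, also require
$$2p_1+2p_2+\operatorname{sum}(\zeta)=0 .$$
Let $\widetilde B$ be its quotient by the interchange of $p_1$ and $p_2$.

Choosing a length-two subscheme supported at each $p_i$ gives a bundle $\widetilde Q\to\widetilde B$ with fibre $\mathbb P(T_{p_1}S)\times\mathbb P(T_{p_2}S)$. Taking the union with $\zeta$ gives an equivariant immersion $\widetilde Q\to X$.

The involution $j$ acts freely on $\widetilde B$. Otherwise it would act holomorphically on a fibre $\mathbb P^1\times\mathbb P^1$, and so would have a fixed point in $X$. Passing to quotients, we get a bundle $\pi:Q\to B$ and an immersion $Q\to Y$. Let $\lambda$ and $\lambda'$ be the line bundles of the double covers $\widetilde B\to B$ and $B''/j\to B$.

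*Its tangent data.* Let $T_v$ be the vertical tangent bundle of $\pi$. Choose a $j$-invariant Hermitian metric on $S$. The structure group of $Q$ is then $SO(3)\wr\mathbb Z/2$, and $Q$ is a bundle of products of two unit spheres in a rank-six vector bundle $E$ on $B$. So $T_v$ is stably the pullback of $E-\mathbb R-\lambda'$.

On the exceptional divisor of $S^{[2]}$, the kernel of the symplectic form is the tangent line to the ruling. The symplectic form therefore identifies the normal bundle of $\widetilde Q$ with $T_v^*$. As $j$ negates the form, the normal bundle of $Q$ is $T_v^*\otimes\lambda$. Hence, as stable real bundles,
$$TY|_Q\cong T_v\oplus\pi^*V,\qquad V=TB+(E-\mathbb R-\lambda')\otimes\lambda. \tag{5}$$

The tangent line of $\mathbb P(T_{p_i}S)$ is $\mathcal O_i(2)\otimes\det T_{p_i}S$. The symplectic form trivializes $\det T_{p_1}S\otimes\det T_{p_2}S$, invariantly under both $j$ and the interchange. The line bundle $\mathcal O_1(1)\otimes\mathcal O_2(1)$ descends to a line bundle $\mathcal M$ on $Q$. The interchange contributes a sign to the determinant, so
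$$\det\nolimits_{\mathbb C}T_v\cong\mathcal M^2\otimes\lambda',\qquad w_2(T_v)=y^2 .$$
The fibres of $\pi$ are simply connected, so $\pi^*$ is injective on mod 2 cohomology in degrees at most two. By (5), $V$ is orientable and $w_2(V)=x^2+y^2$.

*The loop.* Without the disjointness condition, $B''$ would be a fibre bundle over $S\times S$ with simply connected fibre $S^{[r-4]}$ or $\operatorname{Kum}_{r-5}(S)$. The removed loci have complex codimension two. For the locus $p_i\in\operatorname{supp}\zeta$ in the Kummer case, this holds because projection to $(p_i,\zeta)$ is a finite covering of $S\times S^{[r-4]}$. Thus $B''$ is connected and $\pi_1B''\cong\pi_1(S\times S)$.

Choose a path $e$ in $B''$ from a point $b$ to $jb$. Its image $\gamma$ in $B$ satisfies $x(\gamma)=1$ and $y(\gamma)=0$. The double cover of $\gamma$ is the image in $\widetilde B$ of the loop $e\cdot je$. In the K3 case this loop is null-homotopic.

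In the Kummer case, let $(\alpha_1,\alpha_2)\in H_1(S)^2$ be its class. Each $\alpha_i$ is $j$-invariant. Let $e_1,e_2$ be the first two components of $e$, and let $v$ be a path from the start of $e_1$ to the start of $e_2$. Then
$$\alpha_1-\alpha_2=(1+j_*)[e_1+jv-e_2-v].$$
Also $2\alpha_2=(1+j_*)\alpha_2$, so $\alpha_1+\alpha_2\in(1+j_*)H_1(S)$. Changing $e$ by a loop, we can arrange $\alpha_2=-\alpha_1$. The classes $(\alpha_1,0)$ and $(0,\alpha_1)$ have the same image in $H_1(\widetilde B)$. So the double cover of $\gamma$ is null-homologous.

In both cases it bounds a surface $\Gamma$ as in Lemma 5.2.

*Conclusion.* Put $Z=\gamma^*Q$. Since $y(\gamma)=0$, the structure group over $\gamma$ reduces to the connected group $SO(3)^2$, so $Z\cong S^1\times S^2\times S^2$. Its circle factor generates $\pi_1Y$, because $x(\gamma)=1$. Lemma 5.2 and (5) give a stable isomorphism $TZ\cong TY|_Z$. The pullback of $\widetilde Q$ to $\Gamma$ is a null-bordism of the lifted data.

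Finally, the determinant of the tautological bundle $\mathcal O_S^{[r]}$ is $j$-equivariant, so it descends to $Y$. It has degree one on each factor $\mathbb P^1$. Its first Chern class $c$ therefore satisfies $c^2[S^2\times S^2]=2$, and Proposition 5.1(B) applies. **This completes the proof of the Theorem.** ∎
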